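\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\lc}{lc}
\newcommand{\kk}{\Bbbk}
\newcommand{\kplus}{\kk^{+}}
\newcommand{\A}{\mathbb A}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HHH}{\mathcal H}
\newcommand{\KKK}{\mathcal K}
\newcommand{\WWW}{\mathcal W}
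\newcommand{\DDD}{\mathcal D}
\newcommand{\PPP}{\mathcal P}
\newcommand{\OOO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\hh}{\mathfrak h}
\newcommand{\lie}{\mathfrak l}
\newcommand{\eps}{\varepsilon}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\ps}{\par\smallskip}

\title[Closed subgroups with the same Lie algebra]{On closed subgroups with the
same Lie algebra\\ in the automorphism groups of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\name{Furter} and \name{Kraft} found a connected closed subgroup of $\Aut(\A^3)$
which shares its Lie algebra with a strict closed subgroup. We prove that such
subgroups exist in $\Aut(X)$ for every irreducible affine variety $X$ carrying two
actions of the additive group with different invariants. There are even infinite
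chains of connected closed subgroups with one and the same Lie algebra, and
infinitely many subgroups with this Lie algebra which intersect pairwise trivially.
The hypothesis is optimal: together with a theorem of \name{Perepechko}, the result
shows that the connected closed subgroups of $\Aut(X)$ are determined by their Lie
algebras if and only if $\Aut(X)^\circ$ is nested.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

In characteristic zero, a connected closed subgroup of an algebraic group can be
recovered from its Lie algebra. \name{Shafarevich} asserted in
\cite[Theorem~1]{Sh81} that ind-groups behave in the same way: a closed subgroup of
a connected ind-group with the full Lie algebra should be the whole group.
\name{Furter} and \name{Kraft} disproved this \cite[Theorem~17.3.1]{FK18}. Among
the automorphisms of $\A^3$ fixing the last coordinate, the tame ones form a strict
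closed subgroup with the same Lie algebra. Their proof rests on the reduction theory
of \name{Shestakov} and \name{Umirbaev} \cite{SU04b} and is thus tied to polynomial
rings.

Some parts of Lie theory do survive. \name{Kraft} and \name{Zaidenberg} studied
groups generated by algebraic subgroups by means of their Lie algebras \cite{KZ24},
and \name{Perepechko} and \name{Zaidenberg} showed that the Lie algebra of a
connected ind-group detects solvability and nilpotence \cite{PZ26}. So one might hope
that the example reflects a special feature of affine space.

We show that it does not. The correspondence between subgroups and Lie algebras
breaks down in $\Aut(X)$ as soon as $X$ admits two actions of the additive group with
different invariants. No assumption on the dimension, the singularities or the
rationality of $X$ is needed. Under the same hypothesis, \name{Perepechko} and
\name{Regeta} had shown that $\Aut(X)^\circ$ contains an element which is not locally
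finite \cite[Proposition~3.1]{PR23}. For all remaining $X$, \name{Perepechko} recently
proved that $\Aut(X)^\circ$ is nested, i.e., has an admissible filtration by algebraic
subgroups \cite{Pe26}, and then the correspondence holds. We therefore obtain the
exact range of the phenomenon discovered by \name{Furter} and \name{Kraft}.

\section*{Outline and Main Results}

\subsection{Subgroups with a common Lie algebra}
Throughout, $\kk$ is an algebraically closed field of characteristic zero and $X$ is
an irreducible affine variety over $\kk$. For ind-groups we follow \cite{FK18}.

Two nontrivial $\kplus$-actions on $X$ are \emph{equivalent} if they have the same
invariants. We call a closed subgroup $\GGG\subseteq\Aut(X)$ \emph{saturated} if,
together with a $\kplus$-action $\exp(\kk\delta)$, it contains all its modifications
$\exp(\kk f\delta)$, $f\in\Ker\delta$ (cf.\ \cite{AFKKZ}). Examples are $\Aut(X)$
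itself, the stabilizer of a closed subvariety, and the group of automorphisms over a
given morphism $X\to Y$, such as the group used by \name{Furter} and \name{Kraft}.

\begin{theorem}\label{A.thm}
Let $\GGG\subseteq\Aut(X)$ be a saturated closed subgroup containing two inequivalent
$\kplus$-actions. Then there exist an integer $\nu$, an infinite-dimensional Lie
algebra $\hh\subseteq\Lie\GGG$, and connected closed subgroups
$\GGG_S\subseteq\GGG$, indexed by the finite subsets $S\subset\kk$, with the
following properties.
\be
\item $\GGG_S\subseteq\GGG_{S'}$ if and only if $S\subseteq S'$.
\item $\GGG_S\cap\GGG_{S'}=\{\id\}$ if $S\cap S'=\emptyset$.
\item $\Lie\GGG_S=\hh$ whenever $|S|\geq\nu$.
\ee
\end{theorem}

The proof is completed in Section~\ref{final.subsec}.

\subsection{When the Lie algebra determines the subgroup}
The next result is proved in Section~\ref{B.subsec}. The implication
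(iv)$\Rightarrow$(v) is the theorem of \name{Perepechko} quoted above; it is not
used anywhere else.

\begin{theorem}\label{B.thm}
For an irreducible affine variety $X$ the following are equivalent.
\be
\item[(i)] Connected closed subgroups of $\Aut(X)$ with the same Lie algebra coincide.
\item[(ii)] No connected closed subgroup of $\Aut(X)$ has a strict closed subgroup
with the same Lie algebra.
\item[(iii)] $\Lie(\HHH\cap\HHH')=\Lie\HHH\cap\Lie\HHH'$ for all closed subgroups
$\HHH,\HHH'\subseteq\Aut(X)$.
\item[(iv)] Any two nontrivial $\kplus$-actions on $X$ are equivalent.
\item[(v)] $\Aut(X)^\circ$ is nested.
\ee
\end{theorem}

For instance, (i)--(iii) fail for all surfaces $xy=p(z)$ with $p$ nonconstant, for all
varieties with a nontrivial action of $\SL_2$, and for all cylinders $Y\times\A^1$
where $Y$ has a nontrivial $\kplus$-action. We do not claim that the larger group in a
counterexample to (ii) can be taken to be $\Aut(X)^\circ$ itself, see
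Question~\ref{full.ques}.

\subsection{The method}
The group $\GGG_S$ is the identity component of a free product of conjugates
$\WWW_s$, $s\in S$, of a single closed subgroup. Its Lie algebra stops growing with
$S$ because the conjugation depends polynomially on $s$. The difficulty is to prove
that the free product is closed, and this takes two steps.

In Section~\ref{pair.sec} we find a pair of $\kplus$-actions whose two members become
equivalent along every divergent arc in a congruence subgroup
(Proposition~\ref{collapse.prop}). This controls the limits of words of bounded
length. It replaces the condition of constant jacobian in \cite[Section~17.3]{FK18},
which served as our model.

In Section~\ref{degree.sec} we show that long words have large degree
(Proposition~\ref{growth.prop}). The main tool is an inequality of
\name{Shestakov-Umirbaev} type (cf.\ \cite{SU04a,Ku08,Ve11}), valid on the generic
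fiber of the pair. Its proof follows an idea of \name{Kolchin} \cite{Ko59}: a
solution of an algebraic differential equation cannot be approximated too well by a
function which is not a solution.

\section{Preliminaries}

\subsection{Notation}\label{notation.subsec}
Put $R:=\OOO(X)$ and fix generators $x_1,\dots,x_r$ of this algebra. We identify
$\Aut(X)$ with the automorphism group of $R$. It acts on $\Der(R)$ by
$g\cdot Y:=gYg^{-1}$, and $\Lie\Aut(X)\subseteq\Der(R)$
\cite[Sections~7.2 and~7.3]{FK18}. By \cite[Theorem~5.2.1]{FK18}, the map
$g\mapsto(gx_1,\dots,gx_r)$ identifies $\Aut(X)$ with a locally closed
ind-subvariety of $R^r$. A subset of $\Aut(X)$ is \emph{bounded} if it is contained
in an algebraic subset, i.e., if the elements $gx_j$, for $g$ in this subset, span a
finite-dimensional space.

We use the following standard facts \cite[Chapter~1]{Fr17}. Let $\delta\neq0$ be a
locally nilpotent derivation of an affine domain $B$ of characteristic zero. The
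field $L:=\Quot(\Ker\delta)$ is the kernel of $\delta$ in $\Quot(B)$. For a
\emph{local slice} $z\in B$, i.e., $\delta z\neq0=\delta^2z$, we have $B\subseteq L[z]$,
and the degree in $z$ is $\deg_\delta f=\max\{j\mid\delta^jf\neq0\}$. Two such
derivations have the same kernel if and only if they are proportional over
$\Quot(B)$. The factor then lies in $L$, the degree functions agree, and we write
$\delta\sim\delta'$. Finally, $\ad\delta$ is locally nilpotent on $\Der(B)$.

\subsection{Arcs}\label{arcs.subsec}
Let $K:=\kk((\eps))$. If $V$ is a $\kk$-vector space, a nonzero
$v\in V\otimes K\subseteq V((\eps))$ has an order in $\eps$ and a \emph{leading
coefficient} $\lc(v)\in V$, the coefficient of the lowest power of $\eps$.

The $K$-points of a closed subgroup $\HHH\subseteq\Aut(X)$ form a group $\HHH(K)$ of
automorphisms of $R\otimes K$. We call $h\in\HHH(K)$ \emph{integral} if $h$ and
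$h^{-1}$ preserve $R\otimes\kk[[\eps]]$. In this case $h$ has a value $h(0)\in\HHH$.

Denote by $\LND(\HHH)$ the set of locally nilpotent derivations $\delta\neq0$ of $R$
with $\exp(\kk\delta)\subseteq\HHH$. Then
\begin{equation}\label{limit.eq}
\lc(h\cdot\delta)\in\LND(\HHH)\quad\text{for }\delta\in\LND(\HHH),\ h\in\HHH(K).
\end{equation}
Indeed, choose $m$ such that $\eps^mh\cdot\delta$ has order $0$. Its reduction
$\lc(h\cdot\delta)$ is locally nilpotent, and for $c\in\kk$ the element
$h\exp(c\eps^m\delta)h^{-1}\in\HHH(K)$ is integral with value
$\exp(c\lc(h\cdot\delta))$.

\subsection{An upper bound for Lie algebras}
The proof of the next lemma uses logarithmic derivatives, in the spirit of
\cite{Pe26,PZ26}.

\begin{lemma}\label{Lie.lem}
Let $\HHH\subseteq\Aut(X)$ be a closed subgroup, and let $(\WWW_s)_{s\in S}$ be closed
subgroups of $\HHH$. Assume that every bounded subset of $\HHH$ is contained in a
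product $Z_1\cdots Z_l$ where each $Z_i$ is a closed algebraic subset of some
$\WWW_s$. If $\hh\subseteq\Der(R)$ is an $\HHH$-stable Lie subalgebra containing all
$\Lie\WWW_s$, then $\Lie\HHH\subseteq\hh$.
\end{lemma}

\begin{proof}
(a) For $\gamma\in\HHH(K)$ put
$\omega(\gamma):=\frac{d\gamma}{d\eps}\gamma^{-1}\in\Der(R)\otimes K$, so that
$\omega(\gamma_1\gamma_2)=\omega(\gamma_1)+\gamma_1\cdot\omega(\gamma_2)$. The
homomorphism $K\to K[\eta]/(\eta^2)$, $c\mapsto c+\eta\frac{dc}{d\eps}$, transforms
$\gamma$ into $(\id+\eta\,\omega(\gamma))\gamma$. Hence
$\omega(\gamma)\in\Lie\WWW_s\otimes K$ for $\gamma\in\WWW_s(K)$.

A $K$-point lifts along a surjective morphism of varieties after adjoining a root of
$\eps$. So, by assumption, every $\gamma\in\HHH(K)$ becomes a product of points of the
$\WWW_s$ over such an extension. It follows that $\omega(\gamma)\in\hh\otimes K$.
\ps
(b) Let $\gamma\in\HHH(K)$ be integral with $\gamma(0)=\id$, and write
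$\Lambda:=\log\gamma=\sum_{j\geq1}\Lambda_j\eps^j$ with $\Lambda_j\in\Der(R)$. We have
\[
\omega(\gamma)=\sum_{i\geq0}\frac{(\ad\Lambda)^i}{(i+1)!}\Bigl(\frac{d\Lambda}{d\eps}\Bigr).
\]
The coefficient of $\eps^{j-1}$ is the sum of $j\Lambda_j$ and a Lie polynomial in
$\Lambda_1,\dots,\Lambda_{j-1}$. By (a) and induction, all $\Lambda_j$ lie in $\hh$.
\ps
(c) Let $Z\subseteq\HHH$ be a closed algebraic subset containing $\id$, let
$(\widehat\OOO,\nn)$ be its complete local ring at $\id$, and let
$g\in Z(\widehat\OOO)$ be the tautological point. For a linear form $\ell$ on
$\Der(R)$ vanishing on $\hh$ we obtain an element $\ell(\log g)\in\nn$. By (b), it is
killed by every local $\kk$-homomorphism $\widehat\OOO\to\kk[[\eps]]$. Since
$\widehat\OOO$ is reduced, it is zero. Its class in $\nn/\nn^2$ is the restriction of
$\ell$ to $T_{\id}Z$. Thus $T_{\id}Z\subseteq\hh$.
\end{proof}

\section{Degenerations of Pairs of \texorpdfstring{$\kplus$}{k+}-Actions}\label{pair.sec}

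From now on $\GGG$ is as in Theorem~\ref{A.thm}.

\subsection{The generic fiber}
A \emph{pair} $(\delta_1,\delta_2)$ consists of two inequivalent elements of
$\LND(\GGG)$. Its \emph{field of constants} is the common kernel of $\delta_1$ and
$\delta_2$ in $\kk(X)$; it is algebraically closed in $\kk(X)$.

Among these fields fix one of maximal transcendence degree and call it $F$. Let
$\PPP$ be the set of pairs which kill $F$. All of them have field of constants $F$.
The ring
\[
A:=F[R]\subseteq\kk(X)
\]
is a geometrically integral affine $F$-algebra of some dimension $n\geq2$. The members
of a pair in $\PPP$ extend to locally nilpotent $F$-derivations of $A$. The closed
subgroup $\Gamma_0\subseteq\GGG$ of automorphisms fixing $F$ pointwise acts on $A$.

\begin{lemma}\label{span.lem}
The Lie algebra generated by a pair in $\PPP$ spans the $n$-dimensional
$\kk(X)$-vector space $\Der_F(\kk(X))$.
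\end{lemma}

\begin{proof}
Let $G$ be the group generated by the two actions. The codimension of a general
$G$-orbit is the transcendence degree of $\kk(X)^G=F$ \cite[Corollary~1.14]{AFKKZ},
so this orbit has dimension $n$. Its tangent spaces are spanned by the vector fields
$g\cdot\delta_i$, $g\in G$ \cite[Proposition~1.8]{AFKKZ}. These lie in the Lie algebra
generated by $\delta_1,\delta_2$, because the $\ad\delta_i$ are locally nilpotent.
\end{proof}

\subsection{A minimal pair}
The following is a substitute for the existence of a closed orbit in the space of
pairs.

\begin{proposition}\label{minimal.prop}
There is a pair $(\delta_1,\delta_2)\in\PPP$ with the following property. If
$h\in\Gamma_0(K)$ and if the $\bar\delta_i:=\lc(h\cdot\delta_i)$, $i=1,2$, are
inequivalent, then there exist an algebraically closed field $E\supseteq F$, an
$E$-automorphism $\theta$ of $A\otimes_FE$, and $c_1,c_2\in E^*$ such that
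$\theta\delta_i\theta^{-1}=c_i\bar\delta_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
(a) Let $W$ be the set of words in the letters $1,2$, and let $t_1,t_2$ be variables.
For a pair in $\PPP$ and $w=i_1\cdots i_m\in W$ put
$\delta_w:=\delta_{i_1}\cdots\delta_{i_m}$ and $t^w:=t_{i_1}\cdots t_{i_m}$.

If $v_1,\dots,v_d$ is a basis of an $F$-subspace $V\subset A$, then the vectors
$(\delta_wv_q)_{w\in W}$ are linearly independent over $\kk(X)$. Otherwise, take a
shortest relation with one coefficient equal to $1$. Applying $\delta_1$ and
$\delta_2$ shows that its coefficients lie in $F$, which is absurd. So the minors
\[
\Delta_{\mathbf w}(V):=\det(t^{w_p}\delta_{w_p}v_q)_{p,q}\in A[t_1,t_2],
\qquad\mathbf w=(w_1,\dots,w_d)\in W^d,
\]
are not all zero. Their ratios do not depend on the basis.

Consider a pair in $\PPP$ together with a filtration $A=\bigcup_jV_j$ by
finite-dimensional $F$-subspaces. The ratios
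$\Delta_{\mathbf w}(V_j)/\Delta_{\mathbf w'}(V_j)$, for all $j,\mathbf w,\mathbf w'$,
generate a subfield of $\kk(X)(t_1,t_2)$ over $F$. We choose the pair and the
filtration such that the transcendence degree of this field is minimal.
\ps
(b) Let $h$ be as in the statement. It extends to an $F((\eps))$-linear automorphism
of $\widehat A:=A\otimes_FF((\eps))\subseteq A((\eps))$. Choose $m_i$ such that
$\delta_i':=\eps^{m_i}h\cdot\delta_i$ has order $0$, and put
$V_j':=h(V_j\otimes_FF((\eps)))$. The $F[[\eps]]$-module $V_j'\cap A[[\eps]]$ is free,
and its reduction $\bar V_j\subset A$ modulo $\eps$ has the same dimension as $V_j$.
The $\bar V_j$ form again a filtration of $A$, since every $f\in A$ lies in some
$V_j'$. Moreover, $(\bar\delta_1,\bar\delta_2)\in\PPP$ by \eqref{limit.eq}.

Write $\bar\Delta$ for the minors formed with $\bar\delta_1,\bar\delta_2$, and choose
$\mathbf w_j$ with $\bar\Delta_{\mathbf w_j}(\bar V_j)\neq0$. The automorphism of
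$\widehat A[t_1,t_2]$ given by $h$ and $t_i\mapsto\eps^{m_i}t_i$ carries the minors
of $(\delta_1,\delta_2,V_j)$ to those of $(\delta_1',\delta_2',V_j')$. Computed in a
basis of $V_j'\cap A[[\eps]]$, the latter reduce to the
$\bar\Delta_{\mathbf w}(\bar V_j)$. Hence $\Delta_{\mathbf w_j}(V_j)\neq0$, and
\[
\frac{\Delta_{\mathbf w}(V_j)}{\Delta_{\mathbf w_j}(V_j)}\longmapsto
\frac{\bar\Delta_{\mathbf w}(\bar V_j)}{\bar\Delta_{\mathbf w_j}(\bar V_j)}
\]
defines a surjective homomorphism between the $F$-algebras generated by these
elements. A nonzero kernel would lower the transcendence degree. By minimality, the
homomorphism is an isomorphism.
\ps
(c) By (b) there are two $F$-embeddings $\iota,\bar\iota$ of $\kk(X)(t_1,t_2)$ into an
algebraically closed field $E$ under which corresponding ratios have the same image.
Define $E$-linear maps $\Phi,\bar\Phi\colon A\otimes_FE\to E^W$ by
\[
\Phi(f):=\bigl(\iota(t^w\delta_wf)\bigr)_w,\qquad
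\bar\Phi(f):=\bigl(\bar\iota(t^w\bar\delta_wf)\bigr)_w\qquad(f\in A).
\]
They are injective by (a). The subspaces $\Phi(V_j\otimes E)$ and
$\bar\Phi(\bar V_j\otimes E)$ have proportional \name{Pl\"ucker} coordinates and are
therefore equal. So $\theta:=\bar\Phi^{-1}\Phi$ is a well-defined bijection.

By the \name{Leibniz} rule, $\Phi$ and $\bar\Phi$ are multiplicative for the product
$(\alpha\beta)_w:=\sum_I\alpha_{w_I}\beta_{w_{I^c}}$ on $E^W$, where $I$ runs through
the sets of positions in $w$ and $w_I$ is the corresponding subword. They transform
$\iota(t_i)\delta_i$ and $\bar\iota(t_i)\bar\delta_i$, respectively, into the same shift
$(\alpha_w)_w\mapsto(\alpha_{wi})_w$. Thus $\theta$ has the required properties.
\end{proof}

\subsection{Congruence subgroups}\label{congruence.subsec}
We fix a pair as in Proposition~\ref{minimal.prop}. By Lemma~\ref{span.lem} we can also
fix a maximal ideal $\mm\subset A$ which is a smooth point of $\Spec A$ and at which
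finitely many iterated brackets of $\delta_1,\delta_2$ span the tangent space. This
spanning property implies
\begin{equation}\label{taylor.eq}
\delta_wf\in\mm\text{ for all }w\in W\quad\Longrightarrow\quad f=0,
\end{equation}
because a positive finite order of vanishing at $\mm$ is lowered by one of these
brackets. For $N\geq1$ define the closed subgroup
\[
\Gamma_N:=\{g\in\Gamma_0\mid gf-f\in\mm^N\text{ for all }f\in A\}.
\]
It is normal in $\Gamma_1$.

\begin{proposition}\label{collapse.prop}
There is an $N_0\geq1$ such that every $h\in\Gamma_{N_0}(K)$ which is not integral
satisfies $\lc(h\cdot\delta_1)\sim\lc(h\cdot\delta_2)$.
\end{proposition}

\begin{proof}
Choose $f_i\in A$ with $\delta_if_i\neq0$. The subsets of the smooth locus of
$\Spec A$ on which the $j$-jet of $\delta_if_i$ vanishes are closed, decrease with
$j$, and have empty intersection. So they are eventually empty. Hence there is a $j_0$
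such that, over any algebraically closed extension of $F$, the functions
$\delta_if_i$ vanish to order less than $j_0$ at every smooth point. Take $N_0$ larger
than $j_0$ and than the lengths of the brackets chosen above.

Let $h\in\Gamma_{N_0}(K)$ be such that the $\bar\delta_i:=\lc(h\cdot\delta_i)$ are
inequivalent. We have to show that $h$ is integral. The difference
$h\cdot\delta_i-\delta_i$ maps $A$ into $\mm^{N_0-1}\otimes K$. If the order of
$h\cdot\delta_i$ were not $0$, we would get $\bar\delta_i(A)\subseteq\mm^{N_0-1}$. By
Proposition~\ref{minimal.prop}, the function $\delta_if_i$ would then vanish to order
at least $N_0-1\geq j_0$ at a smooth point of $\Spec(A\otimes_FE)$, which is
impossible. So $h\cdot\delta_i$ has order $0$, and
$\bar\delta_i\equiv\delta_i\pmod{\mm^{N_0-1}}$. The chosen brackets of
$\bar\delta_1,\bar\delta_2$ therefore span the tangent space at $\mm$, and
\eqref{taylor.eq} holds for this pair too.

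For $0\neq f\in R$ and $w\in W$ we have
\[
(h\delta_wh^{-1})(hf)=h(\delta_wf)\equiv\delta_wf\pmod{\mm\otimes K}.
\]
If $hf$ had negative order, then $\bar\delta_w(\lc(hf))\in\mm$ for all $w$. If it had
positive order, then $\delta_wf\in\mm$ for all $w$. Both contradict
\eqref{taylor.eq}. Thus $hf$ has order $0$. It follows that $h$ preserves the order on
$R\otimes K$, and so does $h^{-1}$.
\end{proof}

\section{Degree Estimates}\label{degree.sec}

We now write $(\delta,\partial)$ for $(\delta_1,\delta_2)$. Let $\Omega$ be an
algebraic closure of $F$, put $B:=A\otimes_F\Omega$, and fix a point $p\in\Spec B$
over $\mm$. Automorphisms and derivations of $B$ are understood to be $\Omega$-linear.
Define
\[
P_N:=\{g\in\Aut(B)\mid g(\Ker\delta)=\Ker\delta,\ gf-f\in\mm^NB\text{ for all }f\in B\}.
\]
The elements of this group preserve $\deg_\delta$.

\subsection{Degree functions}
Put $\DDD:=\{\deg_\partial\circ\,h\mid h\in\Aut(B)\}$. Each $D\in\DDD$ is the negative
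of a valuation of $\Quot(B)$, and $D(f)\geq0$ for $0\neq f\in B$. We set
\[
|D|:=\max_jD(x_j)\geq1,\qquad\|h\|:=|\deg_\partial\circ\,h|=\max_j\deg_\partial(hx_j).
\]
The letter $C$ denotes a constant which may change from line to line. It may depend on
the functions and derivations fixed so far, but never on $D$, nor on the quantities
$f,g,s,M,N$ occurring below. For example, a fixed nonzero $q\in B$ satisfies
$0\leq D(q)\leq C|D|$ for all $D\in\DDD$.

\begin{lemma}\label{norm.lem}
For a fixed derivation $Y$ of $B$ we have $D(Yf)\leq D(f)+C|D|$ for all $D\in\DDD$ and
$f\in B$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_{n-1}\in\Ker\partial$ be algebraically independent, and let $z_n$ be a
local slice of $\partial$. The partial derivatives $\theta_1,\dots,\theta_n$ with
respect to the $z_j$ do not increase $\deg_\partial$ on $B$. Fix a nonzero $q\in B$
with $q\theta_j(B)\subseteq B$ for all $j$.

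Let $D=\deg_\partial\circ\,h$ and write $hYh^{-1}=\sum_jc_j\theta_j$. Then
\[
\sum_jc_j\,\theta_j(hz_i)=h(Yz_i),\qquad i=1,\dots,n.
\]
The coefficients and the right hand sides of this linear system have
$\deg_\partial\leq C|D|$. Its determinant $\Delta$ is nonzero and $q^n\Delta\in B$, so
$\deg_\partial\Delta\geq-C$. \name{Cramer}'s rule gives $\deg_\partial c_j\leq C|D|$.
The claim follows, because $D(Yf)=\deg_\partial\bigl(\sum_jc_j\theta_j(hf)\bigr)$.
\end{proof}

\begin{lemma}\label{finite.lem}
The spaces $B_b:=\{f\in B\mid\deg_\delta f\leq b,\ \deg_\partial f\leq b\}$ are
finite-dimensional over $\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{norm.lem}, $\delta$ raises $\deg_\partial$ by a bounded amount. By
symmetry, the same holds for $\partial$ and $\deg_\delta$. Hence for each $l$ the
homomorphism
\[
B\to\Omega[t_1,\dots,t_{2l}],\qquad
f\mapsto\bigl(e^{t_1\delta}e^{t_2\partial}\cdots e^{t_{2l-1}\delta}e^{t_{2l}\partial}f\bigr)(p),
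\]
maps $B_b$ to polynomials of bounded degree. The kernels form a decreasing chain of
prime ideals, which is stationary. Their intersection is zero by \eqref{taylor.eq},
which holds equally for $B$ at $p$. So the homomorphism is injective for large $l$.
\end{proof}

\subsection{An auxiliary invariant}\label{aux.subsec}
The ring $A\cap\Ker\partial$ is transcendental over $F$, so it contains a nonzero
element of $\mm$. This element is a quotient of two elements of $R\cap\Ker\partial$.
Clearing the denominator we find that $R\cap\mm\cap\Ker\partial\neq0$. In the same way
$R\cap\mm\cap\Ker\delta\neq0$.

\begin{lemma}\label{a.lem}
There exist a nonzero $a\in R\cap\mm\cap\Ker\partial$ and constants $N_1,C_1\geq1$
such that
\[
|D\circ g|\leq C_1\bigl(D(ga)+|D|\bigr)\quad\text{for all }D\in\DDD,\ g\in P_{N_1}.
\]
\end{lemma}

\begin{proof}
Fix a nonzero $b_0\in R\cap\mm\cap\Ker\partial$. Since $b_0\notin F$, we have
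$\delta b_0\neq0$.
\ps
(a) \emph{The case $n=2$.} Put $a:=b_0$. The field $L:=\Quot(B\cap\Ker\delta)$ is the
function field of a curve over $\Omega$. Choose a nonconstant $y\in B\cap\Ker\delta$,
of degree $d$ on this curve. For $g\in P_N$ the function $gy-y\in L$ has degree at most
$2d$. The order of vanishing at $p$ restricts to a fixed multiple of a normalized
valuation of $L$. Since $gy-y$ vanishes to order at least $N$ at $p$, we get $gy=y$ as
soon as $N$ is at least a suitable $N_1$.

Each $x_j$ is algebraic over $\Omega[y,a]$. Applying $g\in P_{N_1}$ to a fixed
algebraic relation, we obtain a nontrivial equation for $gx_j$ whose coefficients are
fixed polynomials in $y$ and $ga$.
\ps
(b) \emph{The case $n\geq3$.} Here $\delta$, $\partial$ and $[\partial,\delta]$ are
linearly independent over $\kk(X)$, by Lemma~\ref{span.lem}. Let
$E:=\kk(X)(\lambda)$ with a variable $\lambda$, and put
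$e(b):=\exp(t\lambda\delta)b\in E[t]$ for $b\in R\cap\Ker\partial$. Let $\Der_F(E)$
act on $E[t]$ coefficientwise.

We claim that a derivation $\theta\in\Der_F(E)$ killing all $e(b)$ is zero. The
constant terms show that $\theta=c\,\partial+c'\lambda\frac{d}{d\lambda}$ with
$c,c'\in E$. The coefficients of $t$ then show that $c[\partial,\delta]+c'\delta$ kills
$\Ker\partial$ and is thus a multiple of $\partial$. So $c=c'=0$.

As $\Der_F(E)$ is finite-dimensional, finitely many elements $b_1=1,b_2,\dots,b_q$
suffice for this conclusion. Put $a:=\sum_{i\geq1}b_ib_0^{m_i}$ with
$1\leq m_1<m_2<\cdots$, and $\beta:=e(b_0)$. Then
\[
\theta e(a)=\sum_{i\geq1}\beta^{m_i-1}\bigl(\beta\,\theta e(b_i)+m_i\,e(b_i)\,\theta\beta\bigr).
\]
The degrees in $t$ of the brackets are bounded independently of $\theta$ and of the
$m_i$, and $\deg_t\beta\geq1$. We choose the gaps between the $m_i$ so large that the
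nonzero summands have different degrees. Then $\theta e(a)=0$ forces all brackets to
vanish. This gives first $\theta\beta=0$, then $\theta e(b_i)=0$ for all $i$, and so
$\theta=0$.

Consequently $E$ is algebraic over the ring
$F[a,\lambda\delta a,\lambda^2\delta^2a,\dots]$, which is graded by $\lambda$. Take a
homogeneous part of an algebraic relation for $x_j$ and put $\lambda=1$. We obtain a
nontrivial equation for $x_j$ whose coefficients are polynomials in the $\delta^ia$,
all homogeneous of the same weight when $\delta^ia$ has weight $i$.

For $g\in P_1$ we have $g\delta g^{-1}=\varphi\delta$ with $\delta\varphi=0$, hence
$g(\delta^ia)=\varphi^i\delta^i(ga)$. Apply $g$ to the equation and cancel the common
power of $\varphi$. The result is a nontrivial equation for $gx_j$ whose coefficients
are fixed polynomials in the $\delta^i(ga)$.
\ps
(c) In both cases the coefficients lie in $B$, and their $D$-degrees are at most
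$C(D(ga)+|D|)$ by Lemma~\ref{norm.lem}. The leading coefficient has $D$-degree at least
$0$. So $D(gx_j)$ does not exceed the largest $D$-degree of a coefficient.
\end{proof}

\subsection{An inequality of Shestakov--Umirbaev type}
We fix $a$ as in Lemma~\ref{a.lem}; note that $\delta a\neq0$. For an integer $M\geq1$
put
\[
u(s):=\exp(sa^M\partial),\qquad s\in\Omega.
\]
These automorphisms commute with $\partial$. The point of the next lemma is that its
constant does not depend on $f$.

\begin{lemma}\label{SU.lem}
There is a $C_2\geq1$ such that the following holds for all large $M$. If $D\in\DDD$
satisfies $\sigma:=M\,D(a)\geq C_2|D|$, then
\[
D(u(s)f)\geq\tfrac{\sigma}{2}\deg_\partial f
\quad\text{for all }s\in\Omega^*\text{ and }0\neq f\in B\cap\Ker\delta.
\]
\end{lemma}

\begin{proof}
(a) Put $Y_j:=\frac1{j!}(\ad\partial)^j\delta$, and let $Y_e$ be the last nonzero one.
We claim that $Y_ea\neq0$ unless $Y_e$ is proportional to $\partial$. Indeed,
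$Y_e=\lc(\exp(\partial/\eps)\cdot\delta)\in\LND(\GGG)$ by \eqref{limit.eq}, and $Y_e$
commutes with $\partial$. If $Y_e\not\sim\partial$, then $(Y_e,\partial)\in\PPP$, and
Lemma~\ref{span.lem} gives $n=2$. In this case $\Ker\partial$ is algebraic over $F(a)$,
and so $Y_ea\neq0$.

The polynomial $P(T):=\exp(T\partial)f\in B[T]$ satisfies $\sum_jT^jY_j(P)=0$ and
$\partial P=P'$, where the derivations act on the coefficients. If
$Y_e=\gamma\partial$, then $e\geq1$, and we put $d:=e-1$. Otherwise we put $d:=e$ and
$\gamma:=0$. In both cases
\begin{equation}\label{ode.eq}
\sum_{j\leq d}T^jY_j(P)+\gamma T^{d+1}P'=0,\qquad(Y_da,\gamma)\neq(0,0).
\end{equation}

(b) Let $t:=sa^M$, so that $D(t)=\sigma$. Write $Q(z):=P(t+z)=\sum_iq_iz^i$. Then
$q_i\in B$, $q_0=u(s)f$, and $Q$ has degree $\deg_\partial f$. Since
$Y_j(Q)=(Y_jP)(t+z)+Y_j(t)Q'$, equation \eqref{ode.eq} becomes
\begin{equation}\label{shift.eq}
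\sum_{j\leq d}(t+z)^jY_j(Q)=H(z)\,Q',\qquad
H(z):=\sum_{j\leq d}(t+z)^jY_j(t)-\gamma(t+z)^{d+1}.
\end{equation}
We have
\[
H(0)=t^{d+1}\Bigl(M\frac{Y_da}{a}-\gamma\Bigr)+M\sum_{j<d}t^{j+1}\frac{Y_ja}{a}.
\]
The bracket vanishes for at most one value of $M$, which we exclude. It has a fixed
denominator, so its $D$-degree is at least $-C|D|$. The remaining sum has $D$-degree
at most $d\sigma+C|D|$. If $C_2$ is large, it follows that
$D(H(0))\geq(d+1)\sigma-C|D|$.
\ps
(c) Extend $D$ to $\Quot(B)[z]$ by
$\widetilde D(\sum_ic_iz^i):=\max_i(D(c_i)+i\sigma/2)$. This function is additive on
products, and $\widetilde D(t+z)=\sigma$. From \eqref{shift.eq} and
Lemma~\ref{norm.lem} we get
\[
(d+1)\sigma-C|D|+\widetilde D(Q')\leq\widetilde D(HQ')\leq d\sigma+C|D|+\widetilde D(Q).
\]
Hence $\widetilde D(zQ')\leq\widetilde D(Q)-\sigma/2+2C|D|<\widetilde D(Q)$, again if
$C_2$ is large. As $zQ'=\sum_iiq_iz^i$, the maximum defining $\widetilde D(Q)$ is
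attained at $i=0$. Comparing with the leading coefficient of $Q$, whose $D$-degree is
at least $0$, we find $D(q_0)\geq\frac\sigma2\deg_\partial f$.
\end{proof}

\begin{corollary}\label{SU.cor}
There is a $C_3\geq1$ such that, in the situation of Lemma~\ref{SU.lem}, the degree
function $D':=D\circ u(s)$ satisfies
\[
|D'|\leq C_3\sigma\quad\text{and}\quad
|D'\circ g|\geq\tfrac\sigma2(\|g\|-C_3)\ \text{ for all }g\in P_1.
\]
\end{corollary}

\begin{proof}
The first bound follows from $u(s)x_j=\sum_i(sa^M)^i\partial^ix_j/i!$ and
$|D|\leq\sigma$.

For the second, put $m:=\max_j\deg_\delta x_j$ and fix a local slice $z$ of $\delta$.
Every nonzero $f\in B$ with $\deg_\delta f\leq m$ has the \name{Taylor} expansion
\[
(\delta z)^mf=\sum_{j=0}^mf_jz^j,\qquad
f_j:=\sum_{i=0}^{m-j}\frac{(-z)^i(\delta z)^{m-i-j}}{i!\,j!}\,\delta^{i+j}f\in B\cap\Ker\delta.
\]
For some $j$ we have $\deg_\partial f_j\geq\deg_\partial f-C$. By
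Lemma~\ref{norm.lem}, $D'(f_j)\leq D'(f)+C|D'|$. Applying Lemma~\ref{SU.lem} to $f_j$
and using the first bound, we obtain $D'(f)\geq\frac\sigma2(\deg_\partial f-C)$. Now
take for $f$ the elements $gx_1,\dots,gx_r$.
\end{proof}

\subsection{Growth of reduced words}

\begin{proposition}\label{growth.prop}
Let $M$ and $N$ be sufficiently large. Consider a product $h=w_1\cdots w_l$, $l\geq1$,
where $w_i=u(s_i)g_iu(-s_i)$ with $g_i\in P_N\setminus\{\id\}$, $s_i\in\Omega$ and
$s_i\neq s_{i+1}$. Then
\[
\|h\,u(s_l)\|\geq2^{l-1}\max_i\|g_i\|>\|\id\|.
\]
In particular, the groups $u(s)P_Nu(-s)$, $s\in\Omega$, generate their free product.
\end{proposition}

\begin{proof}
Fix an integer $b$ exceeding $8C_1C_3$, $2C_1\|\id\|$ and all $\deg_\delta x_j$. By
Lemma~\ref{finite.lem} and \name{Krull}'s intersection theorem we have
$B_b\cap\mm^NB=0$ for large $N\geq N_1$. If $g\in P_N$ and $\|g\|\leq b$, then
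$gx_j-x_j$ lies in this intersection. So $\|g\|>b$ for all $g\in P_N\setminus\{\id\}$.

Call $D\in\DDD$ \emph{good} if $2C_1D(a)\geq|D|$. By Lemma~\ref{a.lem}, for any
$D\in\DDD$ and $g\in P_N$,
\begin{equation}\label{good.eq}
|D\circ g|\geq2C_1|D|\quad\Longrightarrow\quad D\circ g\text{ is good}.
\end{equation}
Take $M\geq2C_1C_2$. If $D$ is good, then $\sigma=M\,D(a)\geq C_2|D|$. So for
$s\neq0$, $D':=D\circ u(s)$ and $g\in P_N\setminus\{\id\}$, Corollary~\ref{SU.cor}
gives
\[
|D'\circ g|\geq\tfrac14\sigma\|g\|\geq2C_1C_3\,\sigma\geq2C_1|D'|.
\]
Thus $D\circ u(s)\circ g$ is again good, and
$|D\circ u(s)\circ g|\geq\frac14\|g\|\,|D|$.

By \eqref{good.eq}, $\deg_\partial\circ\,g_1$ is good. Since
$\deg_\partial\circ\,u(s_1)=\deg_\partial$, we have
\[
\deg_\partial\circ\,h\,u(s_l)=\deg_\partial\circ\,g_1\,u(s_2-s_1)\,g_2\cdots u(s_l-s_{l-1})\,g_l.
\]
Induction gives $\|h\,u(s_l)\|\geq4\prod_i(\|g_i\|/4)$, and the estimate follows from
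$\|g_i\|>b>8$. Finally, $h\neq\id$ because $\|u(s_l)\|=\|\id\|$.
\end{proof}

\section{Closed Free Products}

\subsection{The construction}\label{construction.subsec}
Fix $f_0\in R\cap\Ker\delta$ with $\partial f_0\neq0$. Choose $M\geq N_0$ large enough
for Proposition~\ref{growth.prop} and such that $\delta(u(s)f_0)\neq0$ for all
$s\neq0$. The latter is possible, because for large $M$ the last nonzero term of
$\sum_i(sa^M)^i\partial^if_0/i!$ has larger $\deg_\delta$ than the others.

The elements $\delta(u(s)f_0)$, $s\in\kk$, span a finite-dimensional space. So we can
choose $N\geq N_0$ large enough for Proposition~\ref{growth.prop} and such that
\begin{equation}\label{type.eq}
\delta(u(s)f_0)\notin\mm^{N-1}\quad\text{for all }s\in\kk^*.
\end{equation}
From now on $s\in\kk$. Choose a nonzero $c\in R\cap\mm\cap\Ker\delta$
(Section~\ref{aux.subsec}) and put
\[
\delta_s:=u(s)\cdot\delta,\qquad\xi_s:=u(s)\cdot(c^N\delta).
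\]
(The notation $\delta_1,\delta_2$ of Section~\ref{pair.sec} is no longer used.) Since
$\GGG$ is saturated, we have $u(s)\in\Gamma_{N_0}$ and
$\exp(\kk\xi_s)\subseteq\Gamma_N$. Define
\begin{align*}
\KKK&:=\overline{\langle\exp(\kk\xi_s)\mid s\in\kk\rangle}\subseteq\Gamma_N,\\
\WWW_s&:=\{g\in\KKK\mid g(\Ker\delta_s)=\Ker\delta_s\},\\
\HHH_S&:=\langle\WWW_s\mid s\in S\rangle\quad\text{for a finite set }S\subset\kk.
\end{align*}
The group $\KKK$ is normalized by all $u(s)$. The group $\WWW_s=u(s)\WWW_0u(-s)$ is
closed and contains $\exp(\kk\xi_s)$, and $\WWW_0$ embeds into $P_N$. By
Proposition~\ref{growth.prop}, the $\WWW_s$, $s\in\kk$, generate their free product.

\subsection{Bounded subsets}

\begin{lemma}\label{bounded.lem}
Every bounded subset $Z\subseteq\HHH_S$ is contained in a product $Z_1\cdots Z_l$ where
each $Z_i$ is a closed algebraic subset of some $\WWW_s$, $s\in S$.
\end{lemma}

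\begin{proof}
Write $h\in Z\setminus\{\id\}$ as a reduced word $w_1\cdots w_l$ with
$w_i=u(s_i)g_iu(-s_i)$, $g_i\in\WWW_0$ and $s_i\in S$. By
Proposition~\ref{growth.prop}, the length $l$ and the numbers $\|g_i\|$ are bounded on
$Z$. A finite union of products $Z_1\cdots Z_l$ is contained in a single such product,
so we may fix $l$ and $s_1,\dots,s_l$. All $g_ix_j$ lie in a fixed $B_b$, which has
finite dimension over $\Omega$. We have to deduce a bound over $\kk$.

The set $T:=\{g\in P_N\setminus\{\id\}\mid gx_j\in B_b\text{ for all }j\}$ is locally
closed in $(B_b)^r$, by \cite[Theorem~5.2.1]{FK18} applied over $\Omega$. It is stable
under the \name{Galois} group of $\Omega/F$ and hence defined over $F$. The map
\[
(g_1,\dots,g_l)\mapsto(hx_1,\dots,hx_r)
\]
is an $F$-morphism from $T^l$ to a finite-dimensional vector space. It is injective on
$\Omega$-points, by Proposition~\ref{growth.prop}. In characteristic zero, such a
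morphism maps each irreducible component birationally onto the closure of its image.
By noetherian induction, the image is a finite union of pieces on each of which the
inverse map is given by quotients of polynomials over $F$ with nonvanishing
denominators.

For $h\in Z$, the $F$-coordinates of the $hx_j$ lie in a finite-dimensional
$\kk$-subspace of $F$. Therefore each $g_ix_j$ is a quotient of two elements of a fixed
finite-dimensional $\kk$-subspace $U\subset\kk(X)$.

Let $\bar X$ be a normal projective variety containing the normalization of $X$ as an
open set. The valuation attached to a boundary divisor takes only finitely many values
on $U\setminus\{0\}$. So the functions $g_ix_j\in R$ have poles of bounded order on
$\bar X$, all of them on the boundary. Hence they lie in a fixed finite-dimensional
$\kk$-vector space.
\end{proof}

\subsection{Closedness}

\begin{proposition}\label{closed.prop}
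The subgroup $\HHH_S\subseteq\Aut(X)$ is closed.
\end{proposition}

\begin{proof}
By Lemma~\ref{bounded.lem} it suffices to show that $\HHH_S$ contains the closure of
every product $Z_1\cdots Z_l$ as in that lemma. A point in the closure of the image of
a morphism is the limit of the image of a $K$-point. So we have to prove:
\ps
\emph{If $h=w_1\cdots w_l$ is integral, where $w_i\in\WWW_{s_i}(K)$ and $s_i\in S$,
then $h(0)\in\HHH_S$.}
\ps
Put $h_i:=w_1\cdots w_i$ and $h_0:=\id$. If $h_i$ is integral for some $0<i<l$, then so
is $w_{i+1}\cdots w_l$, and we conclude by induction on $l$. So assume that none of
$h_1,\dots,h_{l-1}$ is integral.

For $0<i<l$ and $s\in\kk$, the element $h_iu(s)\in\Gamma_{N_0}(K)$ is not integral.
Since $u(s)$ commutes with $\partial$, Proposition~\ref{collapse.prop} gives
\[
\lc(h_i\cdot\delta_s)=\lc(h_iu(s)\cdot\delta)\sim\lc(h_iu(s)\cdot\partial)=\lc(h_i\cdot\partial).
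\]
The right hand side does not depend on $s$. Hence
$\lc(h_i\cdot\delta_{s_i})\sim\lc(h_i\cdot\delta_{s_{i+1}})$ for $0<i<l$.

On the other hand, $w_i\cdot\delta_{s_i}$ is proportional to $\delta_{s_i}$, and
proportional derivations have proportional leading coefficients. Hence
$\lc(h_{i-1}\cdot\delta_{s_i})\sim\lc(h_i\cdot\delta_{s_i})$ for $1\leq i\leq l$.
Altogether, the element $g:=h(0)\in\KKK$ satisfies
\[
\delta_{s_1}\sim\lc(h_l\cdot\delta_{s_l})=g\cdot\delta_{s_l}.
\]
So $g':=u(-s_1)\,g\,u(s_l)$ preserves $\Ker\delta$, and $\delta(g'f_0)=0$. As
$g\in\Gamma_N$, we have $g'f_0\equiv u(s_l-s_1)f_0\pmod{\mm^N}$. Now \eqref{type.eq}
forces $s_1=s_l$. Thus $g\in\WWW_{s_1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{A.thm}}\label{final.subsec}
Put $\GGG_S:=\HHH_S^\circ$. By Proposition~\ref{closed.prop} and
\cite[Proposition~2.2.1]{FK18}, this is a connected closed subgroup of $\GGG$ with
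$\Lie\GGG_S=\Lie\HHH_S$. The free product structure shows that $\exp(\kk\xi_s)$ is
contained in $\GGG_S$ exactly when $s\in S$, and that $\HHH_S\cap\HHH_{S'}$ is trivial
for disjoint $S,S'$. This proves (1) and (2).

For (3), put $\eta:=a^M\partial$. The derivation $\xi_s=\exp(s\ad\eta)\xi_0$ is a
polynomial in $s$, say of degree less than $\nu$. So the Lie algebra $\lie$ generated
by all $\xi_s$ is already generated by $\{\xi_s\mid s\in S\}$ if $|S|\geq\nu$.

Let $\nn\subseteq\Der(R)$ be the normalizer of $\lie$. It contains $\lie$ and $\eta$.
The groups $\exp(\kk\xi_s)$ stabilize $\lie$ and $\nn$ and act trivially on
$\nn/\lie$. These are closed conditions, and so
\begin{equation}\label{central.eq}
g\cdot Y-Y\in\lie\quad\text{for all }g\in\KKK,\ Y\in\nn.
\end{equation}
Differentiating, we get $[\Lie\KKK,\nn]\subseteq\lie$. In particular,
$\Lie\KKK\subseteq\nn$ and $[\eta,\Lie\KKK]\subseteq\lie$. The last inclusion shows
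that $u(s)$ acts trivially on $\Lie\KKK/\lie$. Therefore the Lie algebra
\[
\hh:=\lie+\Lie\WWW_s=\lie+u(s)\cdot\Lie\WWW_0
\]
does not depend on $s$. By \eqref{central.eq} it is stable under $\KKK$.

Lemmas~\ref{Lie.lem} and~\ref{bounded.lem} now give $\Lie\HHH_S\subseteq\hh$. For
$|S|\geq\nu$ the opposite inclusion holds as well, because $\Lie\HHH_S$ contains
$\Lie\WWW_s$ and $\xi_s$ for all $s\in S$.

Finally, if $\hh$ were finite-dimensional, then the $\GGG_S$ with $|S|\geq\nu$ would be
connected algebraic groups of the same dimension \cite[Proposition~2.2.1]{FK18},
contradicting (1). \qed

\subsection{Proof of Theorem~\ref{B.thm}}\label{B.subsec}
Passing to identity components we see that (i) implies (ii). By Theorem~\ref{A.thm}
with $\GGG=\Aut(X)$, each of (ii) and (iii) implies (iv). By
\cite[Theorems~1.2 and~1.3]{Pe26}, the group $\Aut(X)^\circ$ is a torus if $X$ has no
nontrivial $\kplus$-action, and it is nested if all such actions are equivalent. So
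(iv) implies (v).

Assume (v), and let $\Aut(X)^\circ=\bigcup_jG_j$ be an admissible filtration by
algebraic subgroups. For a closed subgroup $\HHH$ we have
$\Lie\HHH=\bigcup_j\Lie(\HHH\cap G_j)$ and $\HHH^\circ=\bigcup_j(\HHH\cap G_j)^\circ$.
Thus (iii) follows from the case of algebraic groups. If $\Lie\HHH=\Lie\HHH'$, then for
each $j$ there is an $l\geq j$ with $\Lie(\HHH\cap G_j)\subseteq\Lie(\HHH'\cap G_l)$,
and so $(\HHH\cap G_j)^\circ\subseteq\HHH'$. By symmetry, $\HHH$ and $\HHH'$ have the
same identity component. This proves (i). \qed

\section{Problems and Questions}

\subsection{The full Lie algebra}
The groups $\GGG_S$ fix a point of the generic fiber to high order, and this is
essential in Proposition~\ref{collapse.prop}. So our method does not settle the
following.

\begin{question}\label{full.ques}
If $\Aut(X)^\circ$ is not nested, does it always have a strict closed subgroup with Lie
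algebra $\Lie\Aut(X)$?
\end{question}

\subsection{Subgroups which are not saturated}
Saturation was used only to ensure that $a^M\partial$ and $c^N\delta$ belong to
$\LND(\GGG)$.

\begin{question}
Does the conclusion of Theorem~\ref{A.thm} hold for every connected closed subgroup of
$\Aut(X)$ which is not nested?
\end{question}

\end{document}
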